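\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sI}{\mathcal I}
\newcommand{\sN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rb}{\overline R}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{The Koszul property of a curve of degree $2g+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a line bundle of degree $2g+1$ on a smooth complex projective curve $C$ of genus $g\geq2$.

We prove that the ring $R(C,L)=\bigoplus_{n\geq0}H^0(C,L^{n})$ is Koszul whenever it is quadratic, with exactly one family of exceptions: if $C$ has genus $4$ and a vanishing thetanull, then $R(C,L)$ is never Koszul. This settles a case left open by Polishchuk. We also show that the exception is the first term of an infinite series of nonspecial trigonal curves, of degree $(5g+7)/3$, whose coordinate rings are quadratic and not Koszul.

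\medskip\noindent
{\bf Keywords:} algebraic curve, Koszul algebra, base point free pencil, trigonal curve

\medskip\noindent
{\bf Mathematics Subject Classification (2020):} 14H51, 13D02, 16S37
\end{abstract}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq2$ with canonical bundle $K$, and let $L$ be a line bundle on $C$. The ring
$$R=R(C,L)=\bigoplus_{n\geq0}H^0(C,L^{n})$$
is \emph{Koszul} if its residue field has a linear free resolution over $R$. A Koszul ring is \emph{quadratic}, that is, it has generators of degree $1$ and relations of degree $2$.

Our main result, Theorem \ref{main}, says that for $\deg L=2g+1$ the ring $R(C,L)$ is Koszul if and only if the following three conditions hold: $C$ is not hyperelliptic; $H^0(C,L\otimes K^{-1})=0$; and $C$ is not a curve of genus $4$ with a vanishing thetanull. By a theorem of Green and Lazarsfeld \cite{GL}, the first two conditions together are equivalent to $R(C,L)$ being quadratic. Thus in every genus other than $4$ the two properties coincide, with no generality assumption on $C$ or on $L$.

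Butler \cite{Bu} proved that $R(C,L)$ is Koszul when $\deg L\geq 2g+2$; see also \cite{Po}. The canonical ring is Koszul when the Clifford index is at least $2$, by the work of Vishik and Finkelberg \cite{VF}, Polishchuk \cite{Po}, and Pareschi and Purnaprajna \cite{PP}. In \cite{Po} Polishchuk singled out the quadratic rings in degree $2g+1$, the first case below Butler's bound, and left their Koszul property open. He also asked whether the coordinate ring of a smooth projectively normal curve is Koszul as soon as it is quadratic. Sturmfels \cite{St} answered this more general question negatively, with a curve of genus $7$ and degree $11$; see \cite{SS} for further examples. To our knowledge the case of degree $2g+1$ has remained undecided. A hyperplane section then consists of $2g+1$ points in $\PP^{g}$, one more than is allowed in Kempf's theorem on points in general position \cite{Ke}, and for that many points a quadratic coordinate ring need not be Koszul (see the survey \cite{CDR}).

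\medskip
The second result of the paper, Theorem \ref{series}, places the exception in an infinite series. For every $m\geq1$ it gives smooth trigonal curves of genus $3m+1$ and degree $5m+4$ in $\PP^{2m+3}$, embedded by a nonspecial line bundle, whose coordinate rings are quadratic and not Koszul. For $m=1$ these are curves of genus $4$ and degree $9$ in $\PP^5$.

\medskip
The proof of Theorem \ref{main} uses a factorization $L=A\otimes B$ in which $A$ is a base point free pencil. When $B$ is a pencil too, the two evaluation sequences splice into a periodic complex; this is the device of \cite{Po}. In degree $2g+1$ two pencils with product $L$ cannot both be nonspecial, and we take for $B$ a net (a web, on plane quintics). Choosing a pencil inside $|B|$ then produces an error term $Q$ of finite length. We observe that $Q$ is a module over an Artinian ring $\Rb$, the quotient of $R$ by four linear forms, and that the resolution of $\Rb$ over $R$ is controlled by the same two pencils. An induction in the style of the Koszul filtrations of \cite{CTV} reduces the problem to $\Rb$ and $Q$ (Lemma \ref{reduction}). The part of degree $2$ of $\Rb$ is $H^1(C,A^2)$, and this is how theta characteristics enter the statement.

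\medskip
We do not obtain a classification in lower degrees, where other exceptions appear. For instance, a general line bundle of degree $10$ on a general curve of genus $5$ has a quadratic section ring \cite{FK}. This ring is not Koszul, since its $h$-vector is $(1,4,5)$ and the series $(1-4t+5t^2)^{-1}$ has a negative coefficient.

\section{Notation and preliminary results}

We work over $\C$. A curve is smooth, connected and projective. We write $NN'$ for the tensor product of two line bundles and $H^i(N)$ for $H^i(C,N)$. If $U,U'$ are spaces of sections, $U\cdot U'$ is the span of their products. A line bundle $N$ is \emph{nonspecial} if $H^1(N)=0$. The locus of line bundles of degree $d$ with $h^0\geq r+1$ is denoted by $W^r_d$.

A nonhyperelliptic curve of genus $4$ has a pencil $T$ of degree $3$. It has a \emph{vanishing thetanull} if $T^2\cong K$, or equivalently if its canonical model lies on a quadric cone.

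We will use the following two theorems.

\begin{theorem}[\cite{GL}, Theorem 2]\label{quadratic}
Let $g\geq2$ and $\deg L=2g+1$. Then $R(C,L)$ is quadratic if and only if $C$ is not hyperelliptic and $H^0(LK^{-1})=0$.
\end{theorem}

\begin{theorem}[\cite{ACGH}, Chapters IV and VII]\label{BN}
Let $C$ be a nonhyperelliptic curve of genus $g\geq5$.
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item (Martens) If $0<2r\leq d\leq g-1$, then $\dim W^r_d\leq d-2r-1$.
\item (Mumford) If $\dim W^1_{g-2}=g-5$, then $C$ is trigonal, bielliptic, or a smooth plane quintic.
\item The scheme $W^1_{g-1}$ has pure dimension $g-4$ and class $\theta^4/12$. The general point of each component has $h^0=2$.
\end{enumerate}
\end{theorem}

In what follows, rings are commutative, Noetherian and nonnegatively graded, with $\C$ in degree $0$. Modules are graded and finitely generated, and $\C$ also denotes the residue field, placed in degree $0$.

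\begin{definition}
Let $j\geq-1$. An $R$-module $M$ which is zero in negative degrees is \emph{$j$-linear} if
$$\Tor^R_i(M,\C)_n=0\qquad\text{for all } i\leq j \text{ and } n>i.$$
It is \emph{linear} if it is $j$-linear for every $j$.
\end{definition}

The condition is empty for $j=-1$. A linear module is generated in degree $0$, and its first syzygy module has the form $M'(-1)$ with $M'$ linear. The ring $R$ is Koszul if and only if $\C$ is linear. The long exact sequence of $\Tor$ gives the following rules, which we will apply without further mention.

\begin{lemma}\label{rules}
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item If $0\to M'\to M\to M''\to0$ is exact and $M',M''$ are $j$-linear, then $M$ is $j$-linear.
\item If $0\to M'(-1)\to M\to M''\to0$ is exact, $M$ is $j$-linear and $M'$ is $(j-1)$-linear, then $M''$ is $j$-linear.
\end{enumerate}
\end{lemma}

The rest of this section concerns line bundles $L$ of any degree.

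\begin{definition}
A factorization $L=AB$ is \emph{admissible} if $A$ and $B$ are base point free, $h^0(A)=2$, $H^1(B)=0$ and $\deg A<\deg B$.
\end{definition}

Fix an admissible factorization and a base point free subspace $\Pi\subseteq H^0(B)$ of dimension $2$. Put $R=R(C,L)$, and for a line bundle $N$ let $\Gamma(N)$ be the $R$-module $\bigoplus_{n\geq0}H^0(NL^n)$. Let $J\subset R$ be the ideal generated by $\Pi\cdot H^0(A)\subseteq R_1$, and set
$$\Rb=R/J,\qquad Q=\Gamma(B)/\Pi\cdot R.$$
The ideal $J$ annihilates $Q$: for $\sigma\in\Pi$, $a\in H^0(A)$ and $\tau\in\Gamma(B)$ we have $(\sigma a)\tau=\sigma(a\tau)$ with $a\tau\in R$. So $Q$ is an $\Rb$-module.

Let $\varepsilon\in H^1(B^{-2})$ be the class of the extension $0\to B^{-1}\to\Pi\otimes\Oh_C\to B\to0$. For every line bundle $N$ we get an exact sequence
\begin{equation}\label{eps}
0\to H^0(NB^{-1})\to\Pi\otimes H^0(N)\to H^0(NB)\xrightarrow{\ \varepsilon\ }H^1(NB^{-1})\to\Pi\otimes H^1(N).
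\end{equation}

\begin{lemma}\label{sequences}
There are exact sequences of $R$-modules
\begin{gather}
0\to\Gamma(B)(-1)\to R^{\oplus2}\to\Gamma(A)\to0,\label{s1}\\
0\to\Gamma(B)(-1)^{\oplus2}\to R^{\oplus3}\to\Gamma(A^2)\to\C^{\oplus (h^0(A^2)-3)}\to0,\label{s2}\\
0\to\Gamma(A^2)(-1)\to\Gamma(A)^{\oplus2}\to J(1)\to0,\label{s3}\\
0\to\Gamma(A)(-1)\to R^{\oplus2}\to\Gamma(B)\to Q\to0.\label{s4}
\end{gather}
Moreover $\dim\Rb_1=h^0(L)-4$, multiplication by $\varepsilon$ induces isomorphisms $\Rb_2\cong H^1(A^2)$ and $Q_1\cong H^1(A)$, and $\Rb_{n+1}=Q_n=0$ for $n\geq2$.
\end{lemma}

\begin{proof}
Since $B$ is nonspecial, so are $BL^{n-1}$, $L^n$, $AL^n$ and $A^2L^n$ for $n\geq1$. Pulling back from $\PP^1$ by the pencil $|A|$ we obtain exact sequences
\begin{gather*}
0\to A^{-1}\to H^0(A)\otimes\Oh_C\to A\to0,\\
0\to (A^{-1})^{\oplus2}\to\Sym^2H^0(A)\otimes\Oh_C\to A^2\to0.
\end{gather*}
Tensor them with $L^n$. The bundle $A^{-1}L^n=BL^{n-1}$ has no sections for $n=0$ and is nonspecial for $n\geq1$. This gives (\ref{s1}) and (\ref{s2}).

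By (\ref{s1}) the module $\Gamma(A)$ is generated by $H^0(A)$, so $J_{n+1}=\Pi\cdot H^0(AL^n)$. Take $N=AL^n$ in (\ref{eps}). Then $NB=L^{n+1}$ and $NB^{-1}=A^2L^{n-1}$, and for $n=0$ the latter bundle has negative degree. This gives (\ref{s3}) and the statements about $\Rb$. Taking $N=L^n$, so that $NB^{-1}=AL^{n-1}$, gives (\ref{s4}) and the statements about $Q$.
\end{proof}

\begin{lemma}\label{reduction}
If $\C$ and $Q$ are linear over $\Rb$, then $R$ is Koszul.
\end{lemma}

\begin{proof}
In this proof ``$j$-linear'' always refers to the ring $R$. We show by induction on $j$ that $\Rb$ is $j$-linear. This is clear for $j=0$. Assume it for some $j\geq0$.

First, every module $M$ which is linear over $\Rb$ is $j$-linear. Indeed, there is an exact sequence
$$0\to M'(-1)\to\Rb^{\oplus b}\to M\to0$$
with $M'$ linear over $\Rb$. So if all such modules are $(i-1)$-linear and $i\leq j$, then they are all $i$-linear. In particular $\C$ and $Q$ are $j$-linear.

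Next, suppose that $\Gamma(A)$ and $\Gamma(B)$ are $(i-1)$-linear, where $0\leq i\leq j$. Then $\Gamma(A)$ is $i$-linear by (\ref{s1}). By (\ref{s4}) the submodule $\Pi\cdot R$ of $\Gamma(B)$ is $i$-linear. Its quotient $Q$ is $i$-linear too, hence so is $\Gamma(B)$. By induction on $i$, both $\Gamma(A)$ and $\Gamma(B)$ are $j$-linear.

Since $\C$ is $j$-linear, (\ref{s2}) now shows that $\Gamma(A^2)$ is $j$-linear. By (\ref{s3}) the module $J(1)$ is $j$-linear, and therefore $\Rb=R/J$ is $(j+1)$-linear.

This completes the induction. Along the way we have shown that $\C$ is $j$-linear for every $j$.
\end{proof}

\section{Butler's Theorem in degree $2g+1$}

In this section we prove the classification. The two ingredients are a Koszul criterion that follows from Lemma \ref{reduction} and a count of parameters on $W^1_{g-1}$. Plane quintics need a separate argument.

\begin{proposition}\label{criterion}
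Let $L=AB$ be an admissible factorization. If $H^1(A^2)=0$ and the map $H^0(B)\otimes H^0(L)\to H^0(BL)$ is surjective, then $R(C,L)$ is Koszul.
\end{proposition}

\begin{proof}
By Lemma \ref{sequences} we have $\Rb=\C\oplus\Rb_1$. Over such a ring, the first syzygy module of a module generated in degree $0$ is a direct sum of copies of $\C(-1)$. Hence every module generated in degree $0$ is linear. This applies to $\C$, and by the surjectivity assumption it applies to $Q=Q_0\oplus Q_1$. We conclude by Lemma \ref{reduction}.
\end{proof}

From here through Proposition \ref{quintic} we assume that
\begin{equation}\label{hyp}
C \text{ is not hyperelliptic},\qquad \deg L=2g+1,\qquad H^0(\alpha)=0 \ \text{ for } \alpha=LK^{-1}.
\end{equation}
Since $\deg\alpha=3$, Riemann--Roch gives $h^0(K\alpha^{-1})=g-4$. In particular $g\geq4$.

\begin{lemma}\label{bad}
The set of $A\in W^1_{g-1}$ such that $LA^{-1}$ is special or has a base point has dimension at most $g-5$. It is empty if $g=4$.
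\end{lemma}

\begin{proof}
For such an $A$ there is a point $x$ with $H^1(LA^{-1}(-x))\neq0$. By Serre duality $A\cong\alpha(Y-x)$ for an effective divisor $Y$ of degree $g-3$. Put $i=h^0(K\alpha^{-1}(-Y))$. Riemann--Roch gives $h^0(\alpha(Y))=i+1$, so $i\geq1$. This is impossible if $g=4$.

Let $g\geq5$. The pairs $(Y,E)$ with $Y\leq E\in|K\alpha^{-1}|$ form a variety which is finite over $|K\alpha^{-1}|\cong\PP^{g-5}$. So the divisors $Y$ with a given value of $i$ depend on at most $(g-5)-(i-1)$ parameters. If $i\geq2$, the pairs $(Y,x)$ therefore depend on at most $g-5$ parameters. If $i=1$, then $h^0(\alpha(Y))=2$ and $x$ must be a base point of $\alpha(Y)$, so the same bound holds.
\end{proof}

\begin{lemma}\label{mult}
Let $A$ have degree $g-1$ and $h^0(A)=2$, and suppose that $B=LA^{-1}$ is nonspecial and base point free. Let $F$ be the base divisor of the pencil $|KA^{-1}|$. Then the cokernel of $H^0(B)\otimes H^0(L)\to H^0(BL)$ is dual to $H^0(\alpha(F))$.
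\end{lemma}

\begin{proof}
We have $h^0(B)=3$, so the kernel $M$ of $H^0(B)\otimes\Oh_C\to B$ has rank $2$ and $M^\vee\cong M\otimes B$. Since $H^1(L)=0$, the cokernel in question is $H^1(M\otimes L)$. Its dual is
$$H^0(M\otimes KA^{-1})=\ker\bigl(H^0(B)\otimes H^0(KA^{-1})\to H^0(BKA^{-1})\bigr).$$
By the base point free pencil trick for $KA^{-1}(-F)$, this kernel is $H^0(BAK^{-1}(F))=H^0(\alpha(F))$.
\end{proof}

The next lemma is classical, the bielliptic case being due to Shokurov \cite{Sh}. We include a proof.

\begin{lemma}\label{component}
If $g\geq5$ and $C$ is not a smooth plane quintic, then $W^1_{g-1}$ has a component whose general point is base point free.
\end{lemma}

\begin{proof}
The points of $W^1_{g-1}$ which have a base point lie in $W^1_{g-2}+C$. By Theorem \ref{BN} it is enough to treat trigonal and bielliptic curves.

Suppose that $T$ is a pencil of degree $3$. The bundle $KT^{-1}$ has $g-2$ sections, and it is base point free since $W^2_4=\emptyset$. It fails to separate $x$ and $y$ only if $T(x+y)\in W^2_5$. This locus is finite, by Martens' Theorem (applied to $W^1_3\cong W^2_5$ if $g=5$). So $|KT^{-1}|$ is birational. By the general position theorem, $KT^{-1}(-Y)$ is a base point free pencil for a general effective divisor $Y$ of degree $g-4$. These pencils depend on $g-4$ parameters, hence they are dense in a component.

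Suppose that $\pi\colon C\to E$ is a double cover of an elliptic curve. By the Castelnuovo--Severi inequality, every map $C\to\PP^1$ of degree at most $g-2$ factors through $\pi$. So the points of $W^1_{g-1}$ which have a base point lie in
$$Z=\pi^*\Pic^2(E)+W^0_{g-5}.$$
Let $\eta$ be the pullback of an ample class from $\Pic^{g-1}(C)/\pi^*\Pic^0(E)$, which has dimension $g-1$. The image of $Z$ in this quotient has dimension at most $g-5$, so $\eta^{g-4}$ vanishes on every $(g-4)$-cycle supported on $Z$. But $\eta^{g-4}\theta^4>0$. By Theorem \ref{BN}(iii), some component of $W^1_{g-1}$ is not contained in $Z$.
\end{proof}

\begin{proposition}\label{general}
Assume (\ref{hyp}). If $C$ is neither a smooth plane quintic nor a curve of genus $4$ with a vanishing thetanull, then $R(C,L)$ is Koszul.
\end{proposition}

\begin{proof}
By Proposition \ref{criterion} and Lemma \ref{mult}, it suffices to find a base point free $A$ of degree $g-1$ with $h^0(A)=2$ such that
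\begin{enumerate}
\renewcommand\labelenumi{(\alph{enumi})}
\item $LA^{-1}$ is nonspecial and base point free;
\item $A^2\not\cong K$, which is equivalent to $H^1(A^2)=0$;
\item $H^0(\alpha(F))=0$, where $F$ is the base divisor of $|KA^{-1}|$.
\end{enumerate}

If $g=4$, let $A$ be a pencil of degree $3$. Then (a) holds by Lemma \ref{bad}, (b) holds by assumption, and (c) holds because $F=0$.

If $g\geq5$, let $A$ be a general point of the component given by Lemma \ref{component}. This component has dimension $g-4\geq1$. So (a) holds by Lemma \ref{bad}, and (b) holds because there are only finitely many theta characteristics.

To prove (c), let $f=\deg F$. The assignment
$$A\longmapsto\bigl(KA^{-1}(-F),\,F\bigr)\in W^1_{g-1-f}\times\Sym^fC$$
is injective on a dense open subset of the component, and $\dim W^1_{g-1-f}\leq g-4-f$ by Martens' Theorem. It follows that $f\leq g-4$ and that $F$ is a general effective divisor of degree $f$. Thus $h^0(K\alpha^{-1}(-F))=g-4-f$, and Riemann--Roch gives $h^0(\alpha(F))=0$.
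\end{proof}

A plane quintic has no complete base point free pencil of degree $g-1$. We use a pencil of degree $4$, for which $\Rb_2$ is no longer zero.

\begin{proposition}\label{quintic}
Assume (\ref{hyp}). If $C$ is a smooth plane quintic, then $R(C,L)$ is Koszul.
\end{proposition}

\begin{proof}
Here $g=6$, $K=H^2$ with $H=\Oh_C(1)$, and $V=H^0(L)$ has dimension $8$. Let $p,q\in C$ be general points, and put $A=H(-p)$ and $B=LA^{-1}$.

The bundles $A(q)\in W^1_5$ depend on two parameters. By Lemma \ref{bad}, $B(-q)$ is nonspecial and base point free. Hence so is $B$, which has degree $9$ and four sections, and the factorization $L=AB$ is admissible. The base divisor of $KA^{-1}(-q)=H(p-q)$ is $p$, and $H^0(\alpha(p))=0$ because $p$ is general and $h^0(K\alpha^{-1})=2$. By Lemma \ref{mult}, $H^0(B(-q))\cdot V=H^0(BL(-q))$. Since $B$ and $L$ are free at $q$, we get $H^0(B)\cdot V=H^0(BL)$.

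Choose $\Pi$ and form $\Rb$ and $Q$. Let $t$ be the section of $\Oh_C(p)$ vanishing at $p$. Then
$$H^0(KA^{-1})=t\cdot H^0(H),\qquad H^0(KA^{-2})=\C\, t^2 .$$
By Lemma \ref{sequences} the Hilbert function of $\Rb$ is $(1,4,1)$ and that of $Q$ is $(2,3)$. We have just seen that $Q$ is generated in degree $0$. The space
$$U=\Pi\cdot H^0(H)\subset H^0(BH)=H^0(L(p))$$
has dimension $6$ by (\ref{eps}), hence codimension $3$. Taking $N=KA^{-1}$ in (\ref{eps}), we see that for $w\in H^0(L(p))$
\begin{equation}\label{test}
\varepsilon tw=0 \text{ in } H^1(KL^{-1})=V^\vee\quad\Longleftrightarrow\quad w\in U.
\end{equation}

\emph{Step 1: the pairing $\Rb_1\times\Rb_1\to\Rb_2$ has a radical of dimension $1$.}
By Serre duality the pairing is $(u,v)\mapsto\varepsilon t^2uv\in H^1(K)$. By (\ref{test}), a section $u\in V$ maps to the radical if and only if $tu\in U$. Since $U$ has no base point, these sections form a space of dimension $5$. This space contains $J_1$, which has dimension $4$.

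\smallskip
\emph{Step 2: every cyclic module $\Rb/\mathfrak a$ with $\dim\mathfrak a_1\geq2$ is linear over $\Rb$.}
We may assume that $\mathfrak a$ is proper. By Step 1 there is $u\in\mathfrak a_1$ with $u\Rb_1=\Rb_2$. So we have an exact sequence
$$0\to\Rb/\Ann(u)\xrightarrow{\ u\ }\mathfrak a(1)\to\C^{\oplus b}\to0 .$$
Both $\Rb/\Ann(u)$ and $\C$ are cyclic modules of the kind considered. Thus, if all such modules are $j$-linear over $\Rb$, then $\mathfrak a(1)$ is $j$-linear and $\Rb/\mathfrak a$ is $(j+1)$-linear. The claim follows by induction. In particular $\C$ is linear over $\Rb$.

\smallskip
\emph{Step 3: there is $\sigma\in Q_0$ such that $\sigma\Rb_1$ has dimension $1$ or $2$.}
For $\sigma\in Q_0=H^0(B)/\Pi$ consider the map of three-dimensional spaces
$$\mu_\sigma\colon H^0(H)\to H^0(L(p))/U,\qquad h\mapsto\sigma h .$$
By (\ref{test}), the annihilator of $\sigma\Rb_1\subseteq Q_1\cong H^1(A)$ in $H^0(KA^{-1})$ is $t\cdot\ker\mu_\sigma$. So $\dim\sigma\Rb_1$ is the rank of $\mu_\sigma$. As $\dim Q_0=2$, we can choose $\sigma\in H^0(B)\setminus\Pi$ with $\det\mu_\sigma=0$. It remains to show that $\mu_\sigma\neq0$.

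Choose a basis $\sigma_1,\sigma_2$ of $\Pi$ such that the divisor $D$ of $\sigma_1$ consists of nine distinct points. The function $\varphi=\sigma/\sigma_2$ on $D$ is not constant, because $\sigma\notin\Pi$. A line meets $C$ in at most five points, so $H^0(H)$ embeds in $H^0(H|_D)$. If $\mu_\sigma=0$, this subspace is stable under multiplication by $\varphi$. Every value of $\varphi$ occurs as an eigenvalue on it, since $H$ is base point free. Grouping the eigenspaces, we find a partition $D=D'\sqcup D''$ such that a pencil of lines contains $D'$ and a line contains $D''$. Then $\deg D\leq1+5$, a contradiction.

\smallskip
With $\sigma$ as in Step 3, the modules $\sigma\Rb$ and $Q/\sigma\Rb$ are cyclic, generated in degree $0$, and of dimension at most $2$ in degree $1$. By Step 2 they are linear over $\Rb$, hence so is $Q$. Lemma \ref{reduction} finishes the proof.
\end{proof}

We can now state the classification. The necessity of its last condition rests on Proposition \ref{obstruction}, whose proof is independent of this section.

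\begin{theorem}\label{main}
Let $C$ be a smooth complex projective curve of genus $g\geq2$ and let $L$ be a line bundle of degree $2g+1$. Then $R(C,L)$ is Koszul if and only if
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item $C$ is not hyperelliptic;
\item $H^0(LK^{-1})=0$;
\item $C$ is not a curve of genus $4$ with a vanishing thetanull.
\end{enumerate}
In particular, for $g\neq4$ the ring $R(C,L)$ is Koszul if and only if it is quadratic.
\end{theorem}

\begin{proof}
The conditions are sufficient by Propositions \ref{general} and \ref{quintic}. Conditions (i) and (ii) are necessary by Theorem \ref{quadratic}.

Suppose that (i) and (ii) hold and (iii) fails. Let $\pi\colon C\to\PP^1$ be given by the pencil $T$ with $T^2\cong K$. Since $h^0(T)=2$ and $h^0(T^2)=4$, we have $\pi_*\Oh_C\cong\Oh\oplus\Oh(-2)\oplus\Oh(-4)$. The bundle $L$ is very ample, and $LT^{-1}$ is nonspecial and base point free by Lemma \ref{bad}. As $\deg L=9=g+1+4$, Proposition \ref{obstruction} shows that $R(C,L)$ is not Koszul.
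\end{proof}

\section{Failure of the Koszul property for trigonal curves}

In this section we find an obstruction to the Koszul property on trigonal curves. It comes from the fact that the diagonal part of the Koszul homology of a Koszul ring is a quadratic algebra (see Boocher, Hassanzadeh and Iyengar \cite{BHI}). We recall the case that we need, with its proof.

Let $R=S/I$, where $S$ is a standard graded polynomial ring and $I_1=0$. Let $Z=\ker(I_2\otimes S_1\to S_3)$ be the space of linear syzygies. Define
$$\kappa\colon{\textstyle\bigwedge^2}I_2\to I_2\otimes S_2,\qquad \kappa(q\wedge q')=q\otimes q'-q'\otimes q,$$
and put $P=\kappa^{-1}(S_1\cdot Z)$.

\begin{lemma}\label{diagonal}
If $R$ is Koszul and $\Tor^S_3(R,\C)_6=0$, then $\bigwedge^3I_2=I_2\wedge P$.
\end{lemma}

\begin{proof}
Let $S[X]\to R$ be a graded minimal model \cite[\S7.2]{Av}, and let $X_i$ be the span of its variables of homological degree $i$. Then $X_1\cong I_2$, and $\Tor^S(R,\C)$ is the homology of $\C[X]=S[X]\otimes_S\C$. Since $R$ is Koszul, $X_i$ is concentrated in internal degree $i+1$ (see \cite{AP}).

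For degree reasons, the differential $\partial$ of $\C[X]$ vanishes on $X_1$ and $X_2$. In internal degree $6$, the part of $\C[X]$ of homological degree $3$ is $\bigwedge^3X_1$, and the part of homological degree $4$ is $X_1X_3\oplus X_2X_2$. So the vanishing of $\Tor_3^S(R,\C)_6$ means that $\bigwedge^3X_1=X_1\wedge\partial X_3$.

In $S[X]$, the differential of $x\in X_3$ is $\partial x+\sum\ell_ky_k$ with $\ell_k\in S_1$ and $y_k\in X_2$. The differentials of the $y_k$ lie in $Z$. Applying the differential once more gives $\kappa(\partial x)\in S_1\cdot Z$, that is, $\partial X_3\subseteq P$.
\end{proof}

Let $\pi\colon C\to\PP^1$ be a map of degree $3$, put $T=\pi^*\Oh(1)$, and write
$$\pi_*\Oh_C\cong\Oh\oplus\Oh(-e_1)\oplus\Oh(-e_2),\qquad e_1\leq e_2 .$$
Let $L$ be a very ample line bundle such that $LT^{-1}$ is nonspecial and base point free. Then $\sE=\pi_*L$ is a globally generated bundle of rank $3$ and degree $f=\deg L-g-2$. The curve embeds in the $\PP^2$-bundle $\rho\colon\PP(\sE)\to\PP^1$, and each fibre of $\pi$ is a scheme of length $3$ which spans the corresponding plane. The Hilbert--Burch resolutions of these schemes fit together (cf.\ \cite[\S3]{Sc}) into an exact sequence
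\begin{equation}\label{relative}
0\to\rho^*\sN_2\otimes\Oh_{\PP(\sE)}(-3)\to\rho^*\sN_1\otimes\Oh_{\PP(\sE)}(-2)\to\sI_C\to0,
\end{equation}
where $\sN_1=\rho_*\sI_C(2)$ has rank $3$ and $\sN_2=\ker(\sN_1\otimes\sE\to\Sym^3\sE)$ has rank $2$. Pushing forward gives $\pi_*\Oh_C/\Oh\cong R^1\rho_*\sI_C\cong\sN_2\otimes(\det\sE)^{-1}$. Hence
\begin{equation}\label{N2}
\sN_2\cong\Oh(f-e_1)\oplus\Oh(f-e_2).
\end{equation}

\begin{lemma}\label{rank3}
At a general point of $\PP^1$, the fibre of the summand $\Oh(f-e_1)\subset\sN_2\subset\sN_1\otimes\sE$ is spanned by a tensor of rank $3$.
\end{lemma}

\begin{proof}
On the plane spanned by a reduced fibre $x_1+x_2+x_3$ of $\pi$, take coordinates $z_1,z_2,z_3$ for which the $x_i$ are the coordinate points. The fibre of $\sN_1$ has the basis $q_i=z_1z_2z_3/z_i$. The fibre of $\sN_2$ consists of the tensors $\sum\lambda_i\,q_i\otimes z_i$ with $\sum\lambda_i=0$. For a generator of the given summand, the vanishing of $\lambda_i$ is a Zariski closed condition on the point $x_i$, as $x_i$ varies in the preimage of the complement of the branch locus. It does not hold identically, because the generator is nonzero. Since $C$ is irreducible, it holds at only finitely many points.
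\end{proof}

\begin{proposition}\label{obstruction}
Let $L$ be very ample, with $LT^{-1}$ nonspecial and base point free. If $\deg L\leq g+1+e_2$, then $R(C,L)$ is not Koszul.
\end{proposition}

\begin{proof}
Suppose that $R=R(C,L)$ is Koszul. Then $R=S/I$, where $S=\Sym H^0(L)$ and $I$ is generated by quadrics. Since $H^1(L)=0$, the $S$-module $R$ has regularity at most $2$, so $\Tor_3^S(R,\C)_6=0$. By Lemma \ref{diagonal}, $\bigwedge^3I_2=I_2\wedge P$.

Let $Y$ be a general fibre of $\pi$, let $\Lambda$ be the plane it spans, and let $W$ be the three-dimensional space of conics in $\Lambda$ through $Y$. Since $LT^{-1}$ is base point free, $\Lambda\cap C=Y$ as schemes. So the restrictions to $\Lambda$ of the elements of $I_2$ cut out $Y$. Two conics cannot cut out a scheme of length $3$, hence $I_2\to W$ is surjective.

Restriction to $\PP(\sE)$ maps $I_2$ to $H^0(\sN_1)$ and $Z$ to $H^0(\sN_2)$. The hypothesis on the degree says that $f-e_2<0$. By (\ref{N2}) and Lemma \ref{rank3}, all the linear syzygies of $I$ therefore restrict on $\Lambda$ to multiples of a single tensor $\lambda\in W\otimes H^0(\Oh_\Lambda(1))$ of rank $3$.

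Let $c\in P$, and let $\bar c\in\bigwedge^2W$ be its restriction. Then $\kappa(\bar c)=\ell\lambda$ in $W\otimes H^0(\Oh_\Lambda(2))$ for some linear form $\ell$. The right hand side has rank $0$ or $3$. Since $\dim W=3$, the bivector $\bar c$ is decomposable, so the left hand side has rank $2$ unless $\bar c=0$. Hence $\bar c=0$.

Thus the surjection $\bigwedge^3I_2\to\bigwedge^3W\cong\C$ vanishes on $I_2\wedge P$, a contradiction.
\end{proof}

\begin{theorem}\label{series}
Let $m\geq1$, and let $C$ be the smooth projective curve of genus $g=3m+1$ defined by $y^3=\phi(x)$, where $\phi$ is a polynomial of degree $3m+3$ with simple roots. If $L$ is a general line bundle of degree $5m+4=(5g+7)/3$, then $L$ is very ample and nonspecial, and $R(C,L)$ is quadratic but not Koszul.
\end{theorem}

\begin{proof}
Let $\pi$ be the map given by $x$. Then $e_1=m+1$, $e_2=2m+2$ and $\deg L=g+1+e_2$. Since $L$ is general of degree $g+2m+3$, it is very ample and nonspecial, and $LT^{-1}$ is nonspecial and base point free. By Proposition \ref{obstruction}, $R(C,L)$ is not Koszul.

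It remains to prove that $R(C,L)$ is quadratic. We have $f=2m+1$, so $\sN_2\cong\Oh(m)\oplus\Oh(-1)$. Each bundle $LT^j$ has $h^0=0$ or $h^1=0$, so the degrees of the summands of $\sE$ differ by at most one. They therefore lie between $1$ and $m$, and $\sE^\vee(m)$ is globally generated. By Lemma \ref{rank3}, the summand $\Oh(m)$ of $\sN_2$ defines a generically surjective map $\sE^\vee(m)\to\sN_1$. Hence all the summands of $\sN_1$ have nonnegative degree.

For $n\geq1$, sequence (\ref{relative}) shows that $\sI_C(n)$ has no higher direct images under $\rho$, and gives an exact sequence
$$0\to\sN_2\otimes\Sym^{n-3}\sE\to\sN_1\otimes\Sym^{n-2}\sE\to\rho_*\sI_C(n)\to0,$$
where negative symmetric powers are zero. All the summands of the first two terms have degree at least $-1$. It follows that $H^1(\sI_C(n))=0$, and that $H^0(\sI_C(n))$ is a quotient of $H^0(\sN_1\otimes\Sym^{n-2}\sE)$.

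So $R(C,L)$ is the quotient of $\bigoplus_nH^0(\Sym^n\sE)$ by the ideal $\bigoplus_nH^0(\sI_C(n))$. The former ring is the coordinate ring of a rational normal scroll, hence it is quadratic. The ideal is generated by its part of degree two, $H^0(\sN_1)$, because $\sN_1$ and $\sE$ are sums of line bundles of nonnegative degree on $\PP^1$. Therefore $R(C,L)$ is quadratic.
\end{proof}

\end{document}
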